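\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigadd}[bigthm]{Addendum}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[lem]{Remarks}
\newtheorem{ex}[lem]{Example}
\newtheorem*{out}{Outline}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bC}{\bar C}
\newcommand{\Jan}{\mathcal J^{\mathrm{an}}}
\newcommand{\Jtop}{\mathcal J^{\mathrm{top}}}
\DeclareMathOperator{\vol}{vol}

\title{Brane processes and hypercurrents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Markov processes whose time is an $n$-manifold and whose sample paths are branes in a finite CW complex. In the adiabatic limit, their mean homological current is the analytical hypercurrent. This answers the question of Catanzaro, Chernyak and Klein, who defined the hypercurrent but had no process producing it when $n>1$.

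When the time manifold has a circle factor, we also realize the hypercurrent as a limit of almost sure currents of ordinary Markov chains of integral branes. For good protocols the currents quantize at low temperature, and this already happens for a brane with a fixed finite number of cells.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A random walk on a graph with periodically varying rates carries a net current around the cycles of the graph. Chernyak, Klein and Sinitsyn \cite{CKS} showed that this current has a limit under slow driving, and that generically the limit tends to an integer homology class as the temperature falls. Catanzaro, Chernyak and Klein \cite{CCKfl} obtained a rational version for the random motion of cellular cycles.

In \cite{CCK} the latter authors replaced the driving circle by an $n$-manifold. They defined an analytical and a topological \emph{hypercurrent}, and proved that the first tends to the second at low temperature. For $n>1$, however, neither was known to be the current of anything. The introduction of \cite{CCK} raises the problem of finding an ``$n$-dimensional Markov process'' with an $n$-manifold in the role of time, and leaves the meaning of this term open. It also records that no physical or dynamical system producing the hypercurrent is known, and suggests a statistical field theory of branes.

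This paper supplies the process, the dynamical system and the field theory, in every dimension and under the same homological hypothesis as \cite{CCK}.

\subsection{Hypercurrents}
Fix a finite connected CW complex $X$ with a \emph{gap} $[p,q]$: the Betti numbers of $X$ vanish strictly between $p$ and $q$. Assume $n:=q-p\ge1$. Cells of dimension greater than $q$ play no role, so we discard them. Then $H_q(X)$ is the space of real $q$-cycles. Set
\[
\bC_k=C_{p+k}(X;\R)\supset\Lambda_k=C_{p+k}(X;\Z),\qquad 0\le k\le n,
\]
and $\bC_k=0$ otherwise. Fix an integer $p$-cycle $a$; when $p=0$ we take $a$ to be a vertex.

A \emph{weight} $W$ is a real function on the cells of dimensions $p,\dots,q$. It defines norms $|z|_W^2=\sum_i e^{W(i)}z_i^2$ on the spaces $\bC_k$. The weights form a vector space $\mathcal M$, and a \emph{protocol} is a map $\gamma\colon\Sigma\to\mathcal M$.

A smooth protocol determines forms $J_k\in\Omega^k(\Sigma;\bC_k)$. At each point, $J_0$ is the shortest chain homologous to $a$, and $J_k$ is the shortest solution of $\partial J_k=dJ_{k-1}$. These are the forms of \cite[\S9]{CCK}, evaluated at $a$. If $\Sigma$ is a closed oriented $n$-manifold, the \emph{analytical hypercurrent} is
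\[
\Jan(\gamma)=\int_\Sigma J_n\ \in\ H_q(X).
\]
A protocol is \emph{good} if each of its values is one-to-one on the cells of at least one dimension. A good protocol has a \emph{topological hypercurrent} $\Jtop(\gamma)\in H_q(X;\mathbb Q)$, recalled in \S\ref{ss:top}.

\subsection{Motivation}
The walk of \cite{CKS} leaves a vertex $i$ along an edge $\alpha$ at the Arrhenius rate $e^{W(i)-W(\alpha)}$. We apply the same rule to each unit of a chain.

\begin{defn}[Arrhenius process]
Let $0\le k<n$. For each $(p+k+1)$-cell $\alpha$, a chain $z\in\bC_k$ jumps to $z\pm\partial\alpha$ at the rate
\begin{equation}\label{eq:rate}
r^\pm_W(z,\alpha)=\sum_i e^{W(i)-W(\alpha)}\,\bigl(\mp[\alpha:i]\,z_i\bigr)_+ ,
\end{equation}
where $[\alpha:i]$ is the incidence number and $x_+=\max(x,0)$. The weight may depend on time. The \emph{swept chain} $\eta_t\in\Lambda_{k+1}$ is the sum of the signed cells $\pm\alpha$ used up to time $t$. Thus $z_t=z_0+\partial\eta_t$.
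\end{defn}

When $p=k=0$ and $z_0$ is a vertex, this is the walk of \cite{CKS}. In \S\ref{sec:arr} we prove two facts about a constant weight $W$. First, the process on $a+\partial\Lambda_1$ has a unique stationary distribution $\pi_W$. Second, an integral boundary shrinks to $0$ after finitely many jumps.

If $z$ is a rational boundary, let $d$ be the least positive integer with $d\cdot z\in\partial\Lambda_{k+1}$, and run the process from $d\cdot z$. The chain $-\eta_\infty/d$ has boundary $z$. We call it a \emph{random filling} of $z$.

\subsection{Brane processes}
Let $K$ be a finite regular CW complex of dimension at most $n$.

\begin{defn}
A \emph{brane} on $K$ is a chain map $\phi\colon C_*(K)\to\bC_*$ such that $\phi(v)\in a+\partial\bC_1$ for each vertex $v$. It is \emph{integral} if it sends cells into $\Lambda_*$ and vertices into $a+\partial\Lambda_1$. Its \emph{current} on an $n$-cycle $Z$ is $\phi(Z)\in H_q(X)$.
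\end{defn}

For example, if $p=0$ then every cellular map $K\to X$ induces an integral brane.

Now let $K$ be simplicial. An \emph{arrow of time} is a partition of the simplices into \emph{blocks}. Each block is either a single \emph{critical} simplex or a pair $(\rho,\sigma)$ with $\rho$ a facet of $\sigma$. We require that the blocks can be ordered so that every initial union is a subcomplex. This is a discrete gradient field in the sense of Forman \cite{F}. Suppose given a weight $W_\sigma$ for each simplex, and a smooth path $w_\sigma\colon[0,t_\sigma]\to\mathcal M$ for each pair $(\rho,\sigma)$.

\begin{defn}[Brane process]\label{def:process}
Build a random brane $\phi$ one block at a time, using fresh randomness at each step.
\begin{itemize}
\item[(R1)] At a critical vertex $v$, sample $\phi(v)$ from $\pi_{W_v}$.
\item[(R2)] At a pair, oriented so that $[\sigma:\rho]=1$, run the Arrhenius process with weights $w_\sigma$ from $z_0=\phi(\rho-\partial\sigma)$. Set $\phi(\rho)=z_{t_\sigma}$ and $\phi(\sigma)=\eta_{t_\sigma}$.
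\item[(R3)] At a critical simplex $\sigma$ of positive dimension, let $\phi(\sigma)$ be a random filling of $\phi(\partial\sigma)$ for the weight $W_\sigma$.
\end{itemize}
\end{defn}

This is the notion of $n$-dimensional Markov process that we propose. On a subdivided interval with its usual arrow, it records an ordinary continuous time Markov chain at the vertices.

\subsection{The continuum theory}\label{ss:cont}
Let $\Sigma$ be a closed connected oriented Riemannian $n$-manifold with a smooth protocol $\gamma$. No triangulation has to be chosen. As in \cite{CCK}, the adiabatic limit consists of multiplying lengths by $\tau\to\infty$.

Let $\Pi$ be a Poisson process of intensity $\tau^n\vol$, that is, of unit intensity in the rescaled metric. Call its points \emph{nuclei}, and let $K$ be the nerve of their closed Voronoi cells. Almost surely $\dim K\le n$, and the canonical homotopy class $\Sigma\to|K|$ carries $[\Sigma]$ to a simplicial cycle $Z$. Let $W_\sigma$ be the average of $\gamma$ over the vertices of $\sigma$.

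A \emph{clock} is any Borel function $\theta\colon\Sigma\to\R$. If a nucleus has strictly earlier neighbors, its \emph{parent} is the latest of them, with ties broken by distance. Pair the nucleus with the edge $\sigma$ leading from its parent. Let $w_\sigma$ be $\gamma$ along the corresponding shortest geodesic, traversed at speed $1/\tau$. All other simplices are critical. With the constant clock, the construction uses only the metric and the protocol.

Given $\Pi$, let $\phi$ be the brane process, and set $Q_\tau(\gamma)=\phi(Z)$ (or $0$ if $\Pi$ is empty). Geometrically, $\phi$ labels each Voronoi face of codimension $k$ by a $(p+k)$-chain of $X$. For a closed set $F\subset\Sigma$, let $K_F$ be the union of the closed stars of the nuclei whose cells meet $F$. Let $\mathcal F_F$ be the $\sigma$-algebra generated by the vertices of $K_F$ and by $\phi|_{K_F}$. Put
\[
\delta=\prod_{p<j<q}|H_j(X;\Z)| .
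\]

\begin{bigthm}\label{thm:cont}
For every clock, this random field has the following properties.
\begin{enumerate}
\item (Markov Property). If $\Sigma=A\cup B$ with $A,B$ closed, then $\mathcal F_A$ and $\mathcal F_B$ are conditionally independent given $\mathcal F_{A\cap B}$.
\item (Integrality). $Q_\tau(\gamma)$ lies in $\delta^{-1}H_q(X;\Z)$.
\item (Dimension One). Let $p=0$, $\Sigma=\R/\Z$ and $\theta(x)=x$ for $x\in[0,1)$. Condition on any $\Pi$ meeting every open half circle. From the first nucleus to the last, $\phi$ records the positions and net edge crossings of the Markov chain of \cite{CKS} with driving time $\tau$, started in equilibrium.
\item (Adiabatic Limit). $Q_\tau(\gamma)$ is integrable. There are constants $C,\tau_0$, independent of the clock, such that
\[
\bigl|\E\,Q_\tau(\gamma)-\Jan(\gamma)\bigr|\le C/\tau\qquad(\tau\ge\tau_0).
\]
\end{enumerate}
\end{bigthm}

\begin{rems}
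(1). By integrality, $Q_\tau$ itself cannot in general converge to $\Jan$. As in dimension one, the hypercurrent is an average.

(2). One cannot ask for the chain of \cite{CKS} along every line. Suppose a field on $\R^2$ restricted to it on all horizontal and vertical lines, with $\gamma$ depending only on the first coordinate. The vertical master equation would force the one-point law to be the Boltzmann distribution, and the horizontal one would force that distribution to be constant. This is why an arrow of time is part of the data.
\end{rems}

\subsection{Arbitrary arrows}
The limit does not depend on the discretization or on the arrow, and it recovers every form $J_k$. A smooth triangulation has \emph{mesh} $h$ if its simplices are $h$-Lipschitz maps from the regular simplex with unit edges. Given such a triangulation $K$ of $\Sigma$, let $W_\sigma$ be the value of $\gamma$ at the barycenter of $\sigma$. For a pair $(\rho,\sigma)$, let $w_\sigma$ be $\gamma$ along the segment from the vertex opposite $\rho$ to the barycenter of $\rho$, traversed in time $t_\sigma$.

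\begin{bigthm}\label{thm:tri}
There are $t_0,h_0,C>0$ with the following property. For every triangulation of mesh $h\le h_0$, every arrow of time with all $t_\sigma\ge t_0$, and every simplicial $k$-chain $Y$,
\[
\Bigl|\E\,\phi(Y)-\int_YJ_k\Bigr|\le C\bigl(h^{k+1}\|Y\|_1+h^k\|\partial Y\|_1\bigr).
\]
In particular $|\E\,\phi[\Sigma]-\Jan(\gamma)|\le Ch^{n+1}\#K$.
\end{bigthm}

Here $\#K$ is the number of simplices. For the edgewise subdivisions of a fixed triangulation, $\#K=O(h^{-n})$, so the error is $O(h)$.

In a brane process, higher dimensional simplices do not act back on lower dimensional ones. The same limit arises from an equilibrium theory in which they do.

\begin{bigadd}\label{add:free}
Give the affine space of all branes on $K$ the Gibbs measure with action $\frac12\sum_\sigma|\phi(\sigma)|^2_{W_\sigma}$. If each simplex is a face of at most $b$ simplices, then
\[
|\E\,\phi[\Sigma]-\Jan(\gamma)|\le Ch^{n+1}\#K\qquad(h\le h_0),
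\]
where $C$ and $h_0$ now also depend on $b$.
\end{bigadd}

\subsection{Pumps}
Let $\Sigma=(\R/\Z)\times M$, with $M$ a closed oriented Riemannian $(n-1)$-manifold. Let $L$ be a triangulation of $M$ of mesh $h\le1$, with barycenters $x_\sigma$.

The \emph{pump} is the following continuous time Markov chain on the integral branes on $L$. For each simplex $\sigma$, the chain $\phi(\sigma)$ jumps at the rates \eqref{eq:rate} for the weight $\gamma(t/\tau,x_\sigma)$. When $\pm\partial\alpha$ is added to $\phi(\sigma)$, we add $\pm[\sigma':\sigma]\alpha$ to $\phi(\sigma')$ for every $\sigma'$ having $\sigma$ as a facet. Thus a transition is an elementary chain homotopy. Let $\eta_t(\sigma)$ be the sum of the signed cells crossed by $\sigma$ up to time $t$. Then $\eta_t[M]$ is the integer $q$-chain swept out by the brane.

\begin{bigthm}\label{thm:pump}
There are $C,\tau_0$, independent of $L$, such that for $\tau\ge\tau_0$ the limit
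\[
Q_{L,\tau}(\gamma)=\lim_{N\to\infty}\frac{\eta_{N\tau}[M]}N
\]
exists almost surely. It is a deterministic element of $H_q(X)$, independent of the initial brane, and
\[
|Q_{L,\tau}(\gamma)-\Jan(\gamma)|\le C\,(h+\tau^{-1})\,h^{n-1}\#L .
\]
\end{bigthm}

If $M$ is a point and $p=0$, the pump is exactly the chain of \cite{CKS}.

\subsection{Quantization}
Inverse temperature $\beta$ is introduced by replacing $\gamma$ with $\beta\gamma$.

\begin{bigthm}\label{thm:quant}
Let $\gamma$ be smooth and good.
\begin{enumerate}
\item For the constant clock there are $C,c>0$ such that, for all $\beta,\tau\ge1$,
\[
|\E\,Q_\tau(\beta\gamma)-\Jtop(\gamma)|\le C\bigl(e^{-c\beta}+e^{-c\tau^n}\bigr).
\]
\item For the pump on any fixed $L$ of sufficiently small mesh there are $C,c>0$ such that, for all $\beta\ge1$,
\[
\limsup_{\tau\to\infty}|Q_{L,\tau}(\beta\gamma)-\Jtop(\gamma)|\le Ce^{-c\beta}.
\]
\end{enumerate}
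\end{bigthm}

In (1) the two limits may be taken together at any relative speed. In (2) no continuum limit is needed.

\begin{ex}
Take a circle with cells $e^0_\pm,e^1_\pm$, and attach two $2$-cells $e^2_\pm$ by maps of degree $d$. On $S^2\subset\R^3$ use the protocol $W(e^j_+)=x_j$, $W(e^j_-)=0$, $j=0,1,2$. For $d=1$ its topological hypercurrent is $\pm(e^2_+-e^2_-)$ \cite[\S7]{CCK}. Rescaling the $2$-cells gives $\pm\frac1d(e^2_+-e^2_-)$ in general. Pull the protocol back by a smooth degree one map $S^1\times S^1\to S^2$. The resulting pump is a closed string which, in the limit, sweeps out the generator of $H_2(X;\Z)$ once per $d$ periods. For a particle on a graph only integers occur.
\end{ex}

\subsection{Summary}
The systems are compared in the following table.

\begin{center}\small
\begin{tabular}{llll}
\hline\hline
Time & Process & Configurations & Current\\ \hline
$S^1$ & biased random walk & $p$-cycles & average current\\
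$S^1\times M$ & pump & integral branes on $M$ & $\Jan$, per period\\
any $\Sigma$ & brane process & branes on $\Sigma$ & $\Jan$, in mean\\ \hline
\end{tabular}
\end{center}
\smallskip

Several ingredients have precedents. The Arrhenius process has the same first moment equation as the process of \cite{CCKfl}. There all units on a cell jump together, and a limiting distribution need not exist. With zero weights our process is a continuous time relative of Rosenthal's effective branching walk \cite{R}. It is very close to the cycle walk of Bonis, Decreusefond, Tran and Zhang \cite{BDTZ}, who take the positive part after summing in \eqref{eq:rate} and who prove positive recurrence. Our formula for the mean of a random filling extends the classical description of electrical current by net edge crossings \cite{DS}.

The idea of detecting higher invariants by driving slowly in both space and time appears, for quantum lattice systems, in the work of Kapustin and Spodyneiko \cite{KS}, following Kitaev. Continuum Markov fields with polygonal samples go back to \cite{AS}, and Markov properties based on Delaunay neighbors to \cite{BM}. Addendum \ref{add:free} is a discrete relative of the adiabatic limit of harmonic forms \cite{MM}.

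\begin{out}
Section \ref{sec:prelim} collects linear algebra. Sections \ref{sec:arr} and \ref{sec:brane} establish the basic properties of the Arrhenius and brane processes. Section \ref{sec:comp} contains a comparison lemma on which all the limit theorems rest. We prove Theorem \ref{thm:tri} and Addendum \ref{add:free} in Section \ref{sec:tri}, Theorem \ref{thm:cont} in Section \ref{sec:cont}, Theorem \ref{thm:pump} in Section \ref{sec:pump}, and Theorem \ref{thm:quant} in Section \ref{sec:quant}.
\end{out}

\section{Preliminaries}\label{sec:prelim}

Unadorned norms are Euclidean in the basis of cells. The positive constants $C,c$ may change from line to line. Unless stated otherwise they depend only on $X$, $a$, the manifold and the protocol, or on a given compact set of weights. We write $\rho\prec\sigma$ when $\rho$ is a facet of $\sigma$.

\subsection{Some operators}
Set $N_0=\partial\bC_1$, and let $N_k\subset\bC_k$ be the space of cycles for $k>0$. The gap condition says that $N_k=\partial\bC_{k+1}$ for all $k<n$.

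With respect to $|\cdot|_W$, let $P_W$ be the orthogonal projection onto $N_k$, and let $\partial_W^*=e^{-W}\partial^Te^W$ be the adjoint of $\partial$. For $k<n$ let $G_W\colon N_k\to\bC_{k+1}$ be any fixed right inverse of $\partial$ followed by $1-P_W$. Then
\[
P_WG_W=0,\qquad P_W\partial^*_W=0,\qquad \partial^*_WP_W=\partial_W^*,
\]
and $1-P_W=G_W\partial$ in positive degrees. The operator $H_W=\partial\partial_W^*$ is positive definite on $N_k$ for $k<n$. The operator $\Delta_W=\partial\partial^*_W+\partial_W^*\partial$ is positive definite on $\bC_k$ for $0<k<n$.

\begin{lem}\label{lem:decay}
Fix a compact set of weights. There are $C,\lambda>0$ such that, for every piecewise smooth path $w$ in this set, the propagators of $\dot u=-H_{w(t)}u$ on $N_k$ $(k<n)$ and of $\dot u=-\Delta_{w(t)}u$ on $\bC_k$ $(0<k<n)$ satisfy
\[
\|U(t,s)\|\le C\exp\Bigl(-2\lambda(t-s)+\int_s^t|\dot w|\Bigr),\qquad s\le t .
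\]
\end{lem}

\begin{proof}
Let $2\lambda$ be a lower bound for the eigenvalues of these operators. Then $\frac d{dt}|u|^2_{w(t)}\le(-4\lambda+|\dot w|)\,|u|^2_{w(t)}$.
\end{proof}

Thus $\|U(t,s)\|\le Ce^{-\lambda(t-s)}$ when $w$ has bounded length, and also when $w$ has speed at most $\lambda$.

\subsection{Trees}
A \emph{tree} in degree $k$ is a set $T$ of $(p+k)$-cells whose span is complementary to $N_k$. These are the sets of top cells of the spanning co-trees ($k=0$) and spanning trees ($k>0$) of \cite{CCK}. Let $\mathrm{pr}_T$ be the projection onto this span along $N_k$, and put $W(T)=\sum_{i\in T}W(i)$. The Kirchhoff and Boltzmann formulas (\cite{CCKk}, \cite{CCKb}, \cite[\S10]{CCK}), which are instances of the Cauchy--Binet identity, state that
\begin{equation}\label{eq:kirch}
1-P_W=\sum_T\varrho_T(W)\,\mathrm{pr}_T,\qquad
\varrho_T(W)=\frac{b_Te^{-W(T)}}{\sum_{T'}b_{T'}e^{-W(T')}},
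\end{equation}
with constants $b_T>0$ independent of $W$. Call $W$ \emph{$s$-separated} in degree $k$ if its values on distinct $(p+k)$-cells differ by at least $s>0$.

\begin{lem}\label{lem:trees}
The norms of $P_W$, $G_W$ and the derivative $dP_W$ are bounded on all of $\mathcal M$, and $P_{\beta W}$ converges as $\beta\to\infty$. If $W$ is $s$-separated in degree $k$, then in that degree $\|dP_W\|\le Ce^{-s}$, and $1-P_{\beta W}\to\mathrm{pr}_{T_W}$. Here $T_W$ is the tree of least weight.
\end{lem}

\begin{proof}
The $\varrho_T$ form a probability vector, $|d\varrho_T|\le C\varrho_T$, and each $\varrho_T(\beta W)$ converges. This proves the first sentence. Trees are the bases of a matroid, so the $j$th smallest weight in $T_W$ is at most the $j$th smallest weight in any tree. In the separated case it follows that $W(T)\ge W(T_W)+s$, and hence $\varrho_T\le Ce^{-s}$, for $T\ne T_W$. Now use \eqref{eq:kirch} and $\sum_Td\varrho_T=0$.
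\end{proof}

\subsection{The two hypercurrents}\label{ss:top}
We have $J_0=(1-P_\gamma)a$ and $J_k=G_\gamma\,dJ_{k-1}$. If a complex is mapped to $\Sigma$, smoothly on each cell, then $I(\sigma)=\int_\sigma J_{\dim\sigma}$ is a brane by Stokes' theorem. Since $P_\gamma J_k=0$,
\begin{equation}\label{eq:I}
|P_WI(\sigma)|\le C\vol(\sigma)\,\sup_\sigma|W-\gamma|
\end{equation}
for every weight $W$. Here a vertex has volume $1$.

Let $\gamma$ be a protocol on a regular CW complex $K$. Suppose that for each closed cell $\sigma$ there is a degree in which $\gamma$ is one-to-one throughout $\sigma$, and let $j$ be the least such degree. The ordering of the weights in degree $j$ is constant on $\sigma$, and hence so is the least tree $T$. Let $\mathcal T(\sigma)\subset\bC_*$ equal $\bC_k$ in degrees $k<j$, the span of $T$ in degree $j$, and $0$ above $j$.

These subcomplexes increase with $\sigma$, are acyclic in positive degrees, and have the same $H_0$ as $\bC_*$. So there is a brane $m$ with $m(\sigma)\in\mathcal T(\sigma)$ for all $\sigma$, unique up to chain homotopy. Its current $m(Z)$ is the topological hypercurrent $\Jtop(\gamma;Z)$. It is natural in the parameter space and invariant under homotopies of good protocols \cite[\S\S1, 5]{CCK}. We write $\Jtop(\gamma)$ when $Z=[\Sigma]$.

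\section{The Arrhenius process}\label{sec:arr}

In this section the weights range over a fixed compact set. Let $\nu_t$ be the number of jumps up to time $t$.

\subsection{Moments}
Jumps are bounded and the total rate at $z$ is at most $C|z|$. Apply Gronwall's inequality to $\E(1+|z_0|+\nu_t)^r$, first stopped after finitely many jumps. This gives
\begin{equation}\label{eq:yule}
\|\nu_t\|_{L^r}\le e^{C_rt}(1+|z_0|),\qquad r\ge1.
\end{equation}
In particular the process does not explode. By \eqref{eq:rate},
\begin{equation}\label{eq:drift}
r_W^+(z,\alpha)-r_W^-(z,\alpha)=-(\partial^*_Wz)_\alpha .
\end{equation}

\begin{lem}\label{lem:mean}
Run the process with weights $w(t)$ from an integrable random $z_0$, and put $u(t)=P_{w(t)}\E z_t$. Then
\[
u(t)=U(t,0)u(0)+\int_0^tU(t,s)\,\dot P_{w(s)}\,\E z_0\,ds,
\]
and for every weight $W$,
\[
|P_W\E\eta_t|\le C\sup_{s\le t}|W-w(s)|\int_0^t|u(s)|\,ds .
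\]
\end{lem}

\begin{proof}
By \eqref{eq:yule} and \eqref{eq:drift}, $\E\eta_t=-\int_0^t\partial^*_{w(s)}u(s)\,ds$. The second assertion follows because $P_w\partial^*_w=0$. We also get $\dot u=-H_wu+\dot P_w\E z_t$. The derivative $\dot P_w$ vanishes on $N_k$, and $z_t-z_0\in N_k$. This proves the first assertion.
\end{proof}

\subsection{Equilibrium and extinction}
Now let $W$ be constant.

\begin{lem}\label{lem:conf}
If $z-z'\in\partial\Lambda_{k+1}$, then some state is accessible from both $z$ and $z'$.
\end{lem}

\begin{proof}
Write $z-z'=\partial y$ with $y$ integral, and induct on $\|y\|_1$. If $z\neq z'$, then
\[
0<|z-z'|^2=\sum_{\alpha,i}y_\alpha[\alpha:i](z_i-z_i').
\]
So for some $\alpha,i$, with $s$ the sign of $y_\alpha\ne0$, either $s[\alpha:i]z_i>0$ or $s[\alpha:i]z'_i<0$. In the first case $z$ can jump to $z-s\partial\alpha$. In the second case $z'$ can jump to $z'+s\partial\alpha$. Either jump replaces $y$ by $y-s\alpha$.
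\end{proof}

\begin{prop}\label{prop:fill}
\textup{(1)} The process on $a+\partial\Lambda_1$ has a unique stationary distribution $\pi_W$. Its second moment is at most $C$, and its mean is $(1-P_W)a$.

\textup{(2)} If $z_0\in\partial\Lambda_{k+1}$, the process is absorbed at $0$. Moreover,
\[
\E\nu_\infty\le C(1+|z_0|),\qquad \E\eta_\infty=-G_Wz_0 .
\]
\end{prop}

\begin{proof}
In both cases the state space is a coset of a lattice in $N_k$. On it $(1-P_W)z$ is constant, so $V(z)=|P_Wz|_W^2$ has finite sublevel sets and $|z|\le C(1+\sqrt V)$. By \eqref{eq:drift}, the generator $\mathcal L$ satisfies
\begin{equation}\label{eq:lyap}
\mathcal LV\le-2\langle P_Wz,H_WP_Wz\rangle_W+C|z|\le-cV+C .
\end{equation}

(1). By \eqref{eq:lyap}, $\limsup_t\E V(z_t)\le C$. So the time averaged laws are tight, and any limit is stationary with second moment at most $C$. By Lemma \ref{lem:conf} there is at most one closed communicating class, which gives uniqueness. The stationary mean lies in $a+N_0$ and is killed by $H_W$, so it equals $(1-P_W)a$.

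(2). The state $0$ is absorbing, so by Lemma \ref{lem:conf} it is accessible from every state. Consider the discrete time jump chain. The total rate is at most $C|z|$. So by \eqref{eq:lyap} the expected increment of $V$ is at most $-c|z|$ for large $z$. By concavity of the square root, the expected increment of $|z|_W$ is then at most $-c$.

Let $F$ be the finite set of the remaining nonzero states, and let $g(z)$ be the expected number of visits to $F$ starting from $z$. Since $0$ is accessible from each point of $F$, we have $g\le C$. The expected increment of $g$ is $-1$ on $F$ and $0$ elsewhere. Hence, for suitable constants, the nonnegative function $C_1|z|_W+C_2g(z)$ has expected increment at most $-1$ at every nonzero state. Optional stopping gives $\E\nu_\infty\le C(1+|z_0|)$.

By Lemma \ref{lem:mean} and dominated convergence, $P_W\E\eta_\infty=0$. Since $\partial\eta_\infty=-z_0$, we get $\E\eta_\infty=-G_Wz_0$.
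\end{proof}

\section{Brane processes}\label{sec:brane}

\begin{prop}\label{prop:brane}
Definition \ref{def:process} produces an integrable random brane with values in $\delta^{-1}\Lambda_*$. Its law does not depend on the ordering of the blocks or on orientations. Furthermore:
\begin{enumerate}
\item The probability of $\phi$ is a product $\prod_\sigma\kappa_\sigma$, where $\kappa_\sigma$ depends only on the data of the block of $\sigma$ and on the restriction of $\phi$ to the closed simplex $\sigma$.
\item If $K=A\cup B$ with $A,B$ subcomplexes, then $\phi|_A$ and $\phi|_B$ are conditionally independent given $\phi|_{A\cap B}$.
\item If $\sigma$ is critical, then $P_{W_\sigma}\E\phi(\sigma)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\delta_k=\prod_{0<j<k}|H_{p+j}(X;\Z)|$. We show by induction over the blocks that $\phi$ is a chain map which sends vertices into $a+\partial\Lambda_1$ and $k$-simplices into $\delta_k^{-1}\Lambda_k$.

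In (R2), the chain $\rho-\partial\sigma$ involves only earlier simplices. We have $\partial\phi(\sigma)=z_{t_\sigma}-z_0=\phi(\partial\sigma)$ and $\partial\phi(\rho)=\partial z_0=\phi(\partial\rho)$. No new denominators appear.

In (R3), let $\dim\sigma=k+1$. If $k=0$ then $\phi(\partial\sigma)\in\partial\Lambda_1$. If $k>0$ then $\delta_k\phi(\partial\sigma)$ is an integer cycle, so $\delta_{k+1}\phi(\partial\sigma)\in\partial\Lambda_{k+1}$. Thus the filling is defined and its denominator divides $\delta_{k+1}$.

Integrability and (3) follow from \eqref{eq:yule} and Proposition \ref{prop:fill}. Orientations do not matter because $r_W^\pm(-z,\alpha)=r_W^\mp(z,\alpha)$.

For (1), let $\kappa_\sigma$ be the transition probability of the block when $\sigma$ is its largest simplex, and $1$ otherwise. The product does not involve the ordering. Each factor is a function of $\phi|_A$ or of $\phi|_B$, which proves (2).
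\end{proof}

\section{The comparison lemma}\label{sec:comp}

Let $K$ be a finite regular CW complex of dimension at most $n$, with a weight $W_\sigma$ for each cell. Abbreviate $P_\sigma=P_{W_\sigma}$ and $G_\sigma=G_{W_\sigma}$. If $f$ is a chain map and $\dim\sigma>0$, then $f(\partial\sigma)=P_\sigma f(\partial\sigma)$. Therefore
\begin{equation}\label{eq:rec}
f(\sigma)=P_\sigma f(\sigma)+G_\sigma\sum_{\rho\prec\sigma}[\sigma:\rho]\bigl(P_\rho f(\rho)+(P_\sigma-P_\rho)f(\rho)\bigr).
\end{equation}
So a brane $f$ is determined by its \emph{defects} $P_\sigma f(\sigma)$. The \emph{Kirchhoff brane} is the one with no defects:
\[
m(v)=(1-P_v)a,\qquad m(\sigma)=G_\sigma m(\partial\sigma).
\]

On a single small simplex, the Kirchhoff brane need not agree with $\int J_k$ even to leading order. The next lemma shows that the discrepancy is mostly a chain homotopy. For a function $\epsilon\ge0$ on cells and a chain $Y$, put $\epsilon(Y)=\sum|Y_\sigma|\epsilon(\sigma)$.

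\begin{lem}[Comparison]\label{lem:comp}
Let $f\colon C_*(K)\to\bC_*$ be a chain map sending vertices into $N_0$, for instance a difference of two branes. Suppose that for every cell $\sigma$,
\[
|P_\sigma f(\sigma)|\le\epsilon(\sigma),\qquad
\sum_{\rho\prec\sigma}\|P_\sigma-P_\rho\|\,\epsilon(\rho)\le A\,\epsilon(\sigma),
\]
the operator norm being taken in degree $\dim\sigma$. Then every chain $Y$ satisfies
\[
|f(Y)|\le C\bigl(\epsilon(Y)+\epsilon(\partial Y)\bigr),
\]
where $C$ depends only on $X$ and $A$.
\end{lem}

\begin{proof}
By induction on $k=\dim\sigma$, define linear maps $f'$ and $\xi$ by
\[
f'(\sigma)=f(\sigma)-\xi(\partial\sigma),\qquad \xi(\sigma)=G_\sigma f'(\sigma)\quad(k<n).
\]
For this to make sense we need $f'(\sigma)\in N_k$. This holds by hypothesis when $k=0$. When $k>0$,
\[
\partial f'(\sigma)=f(\partial\sigma)-f'(\partial\sigma)=\xi(\partial\partial\sigma)=0 .
\]
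Since $P_\rho\xi(\rho)=0$, it follows that
\[
f'(\sigma)=P_\sigma f'(\sigma)=P_\sigma f(\sigma)-\sum_{\rho\prec\sigma}[\sigma:\rho](P_\sigma-P_\rho)\xi(\rho).
\]
The operators $G_\sigma$ are uniformly bounded. Induction on $k$ therefore gives $|f'(\sigma)|,|\xi(\sigma)|\le C\epsilon(\sigma)$. Finally, $f(Y)=f'(Y)+\xi(\partial Y)$.
\end{proof}

\section{Proof of Theorem \ref{thm:tri} and Addendum \ref{add:free}}\label{sec:tri}

Here $\|P_\sigma-P_\rho\|\le Ch$ whenever $\rho\prec\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Let $m=\E\phi$. Let $\mu_k$ and $\mu_k'$ be the maxima of $|m(\sigma)|$ and of $|P_\sigma m(\sigma)|$ over the $k$-simplices. We claim that
\begin{equation}\label{eq:mu}
\mu_k\le Ch^k,\qquad \mu'_k\le Ch^{k+1}.
\end{equation}

Consider a pair $(\rho,\sigma)$ with $\dim\rho=k$. The mean $\E z_0$ is a signed sum of the values of $m$ on the other facets of $\sigma$. So, in the notation of Lemma \ref{lem:mean}, $|\E z_0|\le C\mu_k$ and $|u(0)|\le C(\mu_k'+h\mu_k)$. The path $w_\sigma$ has length at most $Ch$ and ends at $W_\rho$. Lemmas \ref{lem:decay} and \ref{lem:mean} give $\int_0^{t_\sigma}|u|\le C(\mu_k'+h\mu_k)$ and
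\begin{align}
|P_\rho m(\rho)|&\le C\bigl(e^{-\lambda t_0}\mu_k'+h\mu_k\bigr),\label{eq:lower}\\
|P_\sigma m(\sigma)|&\le Ch\,(\mu_k'+h\mu_k).\label{eq:upper}
\end{align}

Assume \eqref{eq:mu} in degrees less than $k$. Then $\mu_k\le\mu_k'+Ch^k$. For $k>0$ this is \eqref{eq:rec}, and for $k=0$ it holds because $(1-P_v)m(v)=(1-P_v)a$. A critical $k$-simplex has no defect. A $k$-simplex paired with one of its facets has defect at most $Ch^{k+1}$, by \eqref{eq:upper} in degree $k-1$. The other $k$-simplices obey \eqref{eq:lower}. Hence
\[
\mu'_k\le C(e^{-\lambda t_0}+h)\,\mu_k'+Ch^{k+1}.
\]
Choose $t_0$ and $h_0$ so that the coefficient of $\mu_k'$ on the right is at most $\frac12$. This proves \eqref{eq:mu}.

By \eqref{eq:I} and \eqref{eq:mu}, Lemma \ref{lem:comp} applies to $m-I$ with $\epsilon(\sigma)=Ch^{\dim\sigma+1}$. Its conclusion is the theorem.
\end{proof}

\begin{proof}[Proof of Addendum \ref{add:free}]
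Use the inner product defined by the action, whose norm is equivalent to the $\ell^2$ norm. The measure is Gaussian, so its mean $m$ is the brane of least norm. Thus $m$ is orthogonal to every chain map that sends vertices into $N_0$.

For $0\le k\le n$ define such a chain map $f^k$ as follows. It vanishes below degree $k$, equals $P_\sigma m(\sigma)$ in degree $k$, and is continued by $f^k(\sigma)=G_\sigma f^k(\partial\sigma)$ above degree $k$. Let $f^{-1}$ be the Kirchhoff brane. Comparing defects shows that $m=\sum_{k=-1}^nf^k$.

Let $b_k$ be the norm of the degree $k$ part of $f^k$, and put $b_{-1}=\sqrt{\#K}$. By \eqref{eq:rec}, the part of $f^k$ in degree $j>k$ has norm at most $Ch^{j-k-1}b_k$. If $k<l$, the degree $l$ parts of $f^k$ and $f^l$ are orthogonal, so $|\langle f^k,f^l\rangle|\le Ch^{l-k}b_kb_l$. For $l\ge0$ we have $\langle m,f^l\rangle=0$ and $b_l\le\|f^l\|$. Hence
\[
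b_l\le C\sum_{k\ne l}h^{|k-l|}b_k .
\]
With $y_k=h^{-k-1}b_k$ this gives $y_l\le C\sum_{k<l}y_k+Ch^2\max_ky_k$. By induction $\max_ky_k\le C(y_{-1}+h^2\max_ky_k)$. So $b_k\le Ch^{k+1}\sqrt{\#K}$ for small $h$.

Apply Lemma \ref{lem:comp} to $m-I$ with
\[
\epsilon(\sigma)=Ch^{\dim\sigma+1}+\sum_{\rho\subset\sigma}h^{\dim\sigma-\dim\rho}|P_\rho m(\rho)|,
\]
the sum running over all faces of $\sigma$, including $\sigma$. The Cauchy--Schwarz inequality gives $\epsilon([\Sigma])\le Ch^{n+1}\#K$.
\end{proof}

\section{The continuum theory}\label{sec:cont}

For $y\in\Sigma$ put $r(y)=d(y,\Pi)$, and let $\sigma(y)$ be the set of nearest nuclei. The simplices of $K$ are the nonempty subsets of the sets $\sigma(y)$. The cell $V_x=\{y:x\in\sigma(y)\}$ contains every shortest geodesic from $x$ to any of its points, so it is connected.

We use the Mecke formula \cite[thm.~4.4]{LP}. For measurable $F\ge0$,
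\[
\E\sum_{\mathbf x}F(\mathbf x,\Pi\setminus\mathbf x)=\tau^{nk}\int_{\Sigma^k}\E F(\mathbf x,\Pi)\,d\mathbf x,
\]
where the sum runs over ordered $k$-tuples of distinct nuclei.

\subsection{The fundamental cycle}
Let $\mathcal V$ be the set of $y$ for which $\sigma(y)$ has $n+1$ elements. The next proof uses a change of variables of Blaschke--Petkantschin type; compare \cite{CCE}.

\begin{lem}\label{lem:vor}
Almost surely $\dim K\le n$ and $|Z_\sigma|\le\#\{y\in\mathcal V:\sigma(y)=\sigma\}$ for every $n$-simplex $\sigma$. For $j\ge0$ and measurable $F\ge0$,
\begin{align}
\E\sum_{y\in\mathcal V}r(y)^j&\le C_j\tau^{n-j},\label{eq:vor1}\\
\E\bigl[\#\mathcal V\cdot F(\Pi)\bigr]&\le C\tau^{n(n+1)}\sup_{\mathbf x\in\Sigma^{n+1}}\E F(\Pi\cup\mathbf x).\label{eq:vor2}
\end{align}
\end{lem}

\begin{proof}
Let $\mathcal Y_k$ be the compact manifold of tuples $(y,r,u_0,\dots,u_k)$, where $0\le r\le\operatorname{diam}\Sigma$ and the $u_i$ are unit tangent vectors at $y$. Define a smooth map
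\[
\Phi\colon\mathcal Y_k\to\Sigma^{k+1},\qquad \Phi(y,r,u_0,\dots,u_k)=(\exp_yru_i)_i .
\]
For $k=n+1$ the source has smaller dimension than the target, so the image is null. Hence $\dim K\le n$ almost surely.

For $k=n$ the dimensions agree, so $\Phi$ sends null sets to null sets. The set where $r$ is the cut time of some $u_i$ is null. When $n\ge2$, so is the set where the $u_i$ are affinely dependent. When $n=1$, distinct nuclei have $u_0\ne u_1$. So almost surely, at each $y\in\mathcal V$ with $\sigma(y)=\{x_0,\dots,x_n\}$, the functions $d(\cdot,x_i)-d(\cdot,x_0)$, $1\le i\le n$, are smooth local coordinates.

For small $s>0$, the canonical map $\psi\colon\Sigma\to|K|$ can be given barycentric coordinates proportional to $(s+r(y)-d(y,x))_+$, $x\in\Pi$. The preimage of the barycenter of an $n$-simplex $\sigma$ is $\{y:\sigma(y)=\sigma\}$. Near such a point, $\psi$ and the above coordinates determine each other continuously. So all local degrees are $\pm1$, which bounds $Z_\sigma$.

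The derivatives of $\Phi$ in the $(n+1)(n-1)$ spherical directions are $O(r)$. Its Jacobian is therefore at most $Cr^{n^2-1}$. An open ball of radius $r\le\operatorname{diam}\Sigma$ is empty with probability at most $e^{-c\tau^nr^n}$. The Mecke and area formulas bound the left side of \eqref{eq:vor1} by
\[
C\tau^{n(n+1)}\int_0^\infty r^{j+n^2-1}e^{-c\tau^nr^n}dr=C_j\tau^{n-j}.
\]
The same formulas, without the condition that the ball be empty, give \eqref{eq:vor2}.
\end{proof}

Fix a small $r_0>0$, and call $\Pi$ \emph{dense} if $r(y)\le r_0$ for all $y$. Covering $\Sigma$ by finitely many balls of radius $r_0/2$ shows that $\Pi$ fails to be dense with probability at most $Ce^{-c\tau^n}$. Adding points preserves density. Hence, by \eqref{eq:vor2},
\begin{equation}\label{eq:bad}
\E\bigl[(1+\|Z\|_1)\,\mathbf 1_{\Pi\text{ not dense}}\bigr]\le Ce^{-c\tau^n}.
\end{equation}

\subsection{The Markov property}
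\begin{proof}[Proof of Theorem \ref{thm:cont}(1)]
We may assume that $A$, $B$ and $\Pi$ are nonempty. Then $S=A\cap B$ is nonempty. For a nonempty closed set $F$, let $\hat F$ be the union of the cells meeting $F$, and let $\Pi_F=\bigcup_{y\in\hat F}\sigma(y)$ be the vertex set of $K_F$.

\smallskip\noindent\emph{Step 1: replacing $\Pi$ by $\Pi_F$ changes neither the cells meeting $F$ nor the sets $\sigma(y)$ for $y\in\hat F$.}
For $y'$ near $y$ we have $\sigma(y')\subset\sigma(y)$. So both configurations give the same nearest nuclei on a neighborhood of $\hat F$. In particular the same nuclei have cells meeting $F$. For such a nucleus the old cell is open and closed in the new one. The new cell is connected, so the two are equal.

\smallskip\noindent\emph{Step 2: the Poisson process splits.}
For a nonempty finite configuration $\omega$, let $O(\omega)$ be the union of the closed balls of radius $d(y,\omega)$ about the points $y\in\hat S$, with $\hat S$ computed from $\omega$. By Step 1, $\Pi_S=\omega$ if and only if
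\[
\omega\subset\Pi,\qquad\omega_S=\omega,\qquad(\Pi\setminus\omega)\cap O(\omega)=\emptyset .
\]
Sum over the subsets $\omega$ of $\Pi$ and apply the Mecke formula. We find that, given $\Pi_S=\omega$, the remaining nuclei form a Poisson process on $\Sigma\setminus O(\omega)$. Since $S\subset O(\omega)$, the parts $\Pi'\subset A$ and $\Pi''\subset B$ of this process are independent.

\smallskip\noindent\emph{Step 3: the nerve splits.}
Let $y\in\hat A\setminus\hat S$. The cells containing $y$ miss $S$, their union is connected, and one of them meets $A$. So they all lie in $A\setminus B$. The same holds with $A$ and $B$ exchanged. It follows that
\[
\Pi_A=\Pi_S\cup\Pi',\qquad\Pi_B=\Pi_S\cup\Pi'',\qquad K_A\cap K_B=K_S .
\]
Clearly $K_A\cup K_B=K$.

\smallskip\noindent\emph{Step 4: the labels split.}
The factor $\kappa_\sigma$ of Proposition \ref{prop:brane} is determined by the stars of the vertices of $\sigma$ and by the labels on the closed simplex $\sigma$. Divide the simplices into two classes according to whether $\bigcap_{x\in\sigma}V_x$ meets $A$. If it does not, it lies in $B$. By Step 1, the product of the factors in the first class is $\mathcal F_A$-measurable, and the product of those in the second class is $\mathcal F_B$-measurable.

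Fix $\Pi_S$ and $\phi|_{K_S}$. By Steps 2 and 3, the joint law of $(\Pi',\phi|_{K_A\setminus K_S})$ and $(\Pi'',\phi|_{K_B\setminus K_S})$ has a product density with respect to a product measure. So these two variables are conditionally independent.
\end{proof}

\subsection{The adiabatic limit}
\begin{proof}[Proof of Theorem \ref{thm:cont}(2)--(4)]
Part (2) follows from Proposition \ref{prop:brane}. In (3), the first nucleus is critical and the parent of every other nucleus is its predecessor. The paths $w_\sigma$ concatenate to $t\mapsto\gamma(t/\tau)$, which proves the assertion.

For (4), a line of descent has total duration at most $C\tau\#\Pi$. By \eqref{eq:yule} and Proposition \ref{prop:fill}, $\E[\,|\phi(\sigma)|\mid\Pi\,]\le Ce^{C\tau\#\Pi}$. So $Q_\tau$ is integrable by \eqref{eq:vor2}.

Put $m=\E[\phi\mid\Pi]$, and let $\ell_\sigma$ be the diameter of the vertex set of $\sigma$. Along a line of descent the labels come from a single Arrhenius process. It starts in equilibrium, and its weights move at speed at most $C/\tau$. For $\tau\ge\tau_0$, Lemmas \ref{lem:decay} and \ref{lem:mean} give $|u(t)|\le C/\tau$ along the entire line. So each vertex has defect at most $C/\tau$. A paired edge has duration $\tau\ell_\sigma$, so by Lemma \ref{lem:mean} its defect is at most $C\ell_\sigma^2$. All other defects vanish. Thus
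\[
|P_\sigma m(\sigma)|\le\epsilon(\sigma):=C(\ell_\sigma+\tau^{-1})^{\dim\sigma+1}.
\]
In particular $|m(\sigma)|\le C$ by \eqref{eq:rec}. By \eqref{eq:bad}, the configurations that are not dense contribute $O(e^{-c\tau^n})$ to $\E Q_\tau-\Jan(\gamma)$.

Suppose $\Pi$ is dense. Embed $\Sigma$ in a Euclidean space, map $|K|$ there affinely on simplices, and retract to $\Sigma$ through a tubular neighborhood. For small $r_0$ this defines a map $g\colon|K|\to\Sigma$ that is smooth and $C\ell_\sigma$-Lipschitz on each simplex $\sigma$. The map $g\psi$ moves points by $O(r_0)$, so it is homotopic to the identity. Hence the brane $I$ defined by $g$ satisfies $I(Z)=\Jan(\gamma)$.

By \eqref{eq:I} and the bound $\|P_\sigma-P_\rho\|\le C\ell_\sigma$, Lemma \ref{lem:comp} applies to $m-I$. Since $\ell_{\sigma(y)}\le2r(y)$, we obtain
\[
|m(Z)-\Jan(\gamma)|\le C\sum_{y\in\mathcal V}\bigl(r(y)+\tau^{-1}\bigr)^{n+1}.
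\]
By \eqref{eq:vor1} the right side has expectation at most $C/\tau$.
\end{proof}

\section{Pumps}\label{sec:pump}

We prove Theorem \ref{thm:pump}. A subscript $\sigma$ on an operator now refers to the time dependent weight $\gamma(t/\tau,x_\sigma)$. Choose $\tau_0\ge2$ so that these weights have speed at most $\lambda$.

\subsection{The master equation}
For a map $\eta$ of degree one put $D\eta=\partial\eta+\eta\partial$. For a map $\phi$ of degree zero put $(A_t\phi)(\sigma)=-\partial^*_\sigma\phi(\sigma)$. The pump has bounded jumps and rates of linear growth, so \eqref{eq:yule} holds for it with constants depending on $L$. By \eqref{eq:drift},
\begin{equation}\label{eq:sde}
\phi_t=\phi_0+D\eta_t,\qquad\eta_t=\int_0^tA_s\phi_s\,ds+\zeta_t,
\end{equation}
where $\zeta$ is a square integrable martingale. Its predictable quadratic variation grows at rate at most $C_L|\phi_t|$.

The mean therefore solves $\dot m=DA_tm$. On a vertex this reads $\dot m(v)=-H_vm(v)$. On other simplices, the identity $\partial m(\sigma)=m(\partial\sigma)$ turns it into
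\begin{equation}\label{eq:master}
\dot m(\sigma)=-\Delta_\sigma m(\sigma)+\sum_{\rho\prec\sigma}[\sigma:\rho](\partial^*_\sigma-\partial^*_\rho)m(\rho).
\end{equation}
This system is triangular. By Lemma \ref{lem:decay}, its propagator $\mathcal U$ on differences of branes satisfies $\|\mathcal U(t,s)\|\le C_Le^{-c(t-s)}$. So it has a unique $\tau$-periodic solution $m_t$ in the space of branes. Put
\[
j_t=A_tm_t,\qquad Q=\int_0^\tau j_t[M]\,dt .
\]
Then $\partial Q=m_\tau[M]-m_0[M]=0$, so $Q\in H_q(X)$.

\subsection{The strong law}
Let $\xi_t=\phi_t-m_t$. By \eqref{eq:sde},
\[
\xi_t=\mathcal U(t,0)\xi_0+\int_0^t\mathcal U(t,s)D\,d\zeta_s .
\]
So the finite number $R=\sup_{t\le T}\E|\xi_t|^2$ satisfies $R\le C'(1+\sqrt R)$, with $C'$ independent of $T$. Hence $\xi_t$ and $\phi_t$ are bounded in $L^2$.

The operator $B_t=\int_t^\infty A_s\,\mathcal U(s,t)\,ds$ is bounded uniformly in $t$ and satisfies $\dot B_t=-A_t-B_tDA_t$. Therefore
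\[
d\Bigl(\eta_t-\int_0^tj_s\,ds+B_t\xi_t\Bigr)=(1+B_tD)\,d\zeta_t .
\]
The expression in parentheses is thus a martingale whose increments over a period are bounded in $L^2$. At time $N\tau$ it is almost surely $o(N)$. The same is true of $\xi_{N\tau}$, since $\sum_NN^{-2}\E|\xi_{N\tau}|^2<\infty$. Hence $\eta_{N\tau}[M]/N\to Q$ almost surely.

\subsection{The adiabatic limit}
We claim that for every $k$-simplex $\sigma$ and all $t$,
\begin{equation}\label{eq:pumpbd}
|m_t(\sigma)|\le Ch^k,\qquad|P_\sigma m_t(\sigma)|+|j_t(\sigma)|\le Ch^k/\tau,
\end{equation}
with $C$ independent of $L$. The function $u=P_\sigma m(\sigma)$ satisfies $j(\sigma)=-\partial^*_\sigma u$. Since $\dot m=Dj$ and $P_\rho j(\rho)=0$,
\begin{equation}\label{eq:u}
\dot u=-H_\sigma u+\dot P_\sigma m(\sigma)+\sum_{\rho\prec\sigma}[\sigma:\rho](P_\sigma-P_\rho)j(\rho).
\end{equation}
By Lemma \ref{lem:decay}, a periodic solution of \eqref{eq:master} or \eqref{eq:u} is bounded by $C$ times the supremum of its forcing term.

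For a vertex, the forcing in \eqref{eq:u} is $\dot P_va=O(1/\tau)$, and $m(v)=u+(1-P_v)a$. This proves \eqref{eq:pumpbd} for $k=0$. For $k>0$, induction and \eqref{eq:master} give the first bound. The forcing in \eqref{eq:u} is then $O(h^k/\tau)$, which gives the second.

Divide $\R/\Z$ into arcs of length $s=1/\lceil\tau\rceil$, and let $K$ be the product of this polygon with $L$. Define
\[
\bar m(t\times\sigma)=m_{\tau t}(\sigma),\qquad
\bar m([t,t+s]\times\sigma)=\int_{\tau t}^{\tau(t+s)}j_{t'}(\sigma)\,dt' .
\]
The equation $\dot m=Dj$ says that $\bar m$ is a brane on $K$. Its current is $\bar m[\Sigma]=Q$.

Give both of the displayed cells the weight $\gamma(t,x_\sigma)$. Give them the sizes $\mathsf v=h^k$ and $\mathsf v=sh^k$ respectively, where $k=\dim\sigma$. For every cell $e$ of $K$ we then have
\begin{equation}\label{eq:size}
\sum_{e'\prec e}|W_e-W_{e'}|\,\mathsf v(e')\le C\mathsf v(e),\qquad
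|P_e\bar m(e)|\le C\mathsf v(e)/\tau .
\end{equation}
The first inequality holds because passing to a facet in space changes the weight by $O(h)$, and passing to a facet in time changes it by $O(s)$. The second follows from \eqref{eq:pumpbd}. For cells of the second kind we also use that $P_\sigma j(\sigma)=0$ and that $P_\sigma$ varies by $O(s)$ along the arc.

By \eqref{eq:I} and \eqref{eq:size}, Lemma \ref{lem:comp} applies to $\bar m-I$ with $\epsilon=C(h+\tau^{-1})\mathsf v$. Since $\mathsf v([\Sigma])\le h^{n-1}\#L$, Theorem \ref{thm:pump} follows.\qed

\section{The Quantization Theorem}\label{sec:quant}

We need a low temperature estimate that does not deteriorate when the complex is refined.

\begin{prop}\label{prop:quant}
Let $\gamma$ be a protocol on a finite regular CW complex $K$ of dimension at most $n$, with $|\gamma|\le A$. Let $W_\sigma$ be a value of $\gamma$ on the closed cell $\bar\sigma$. Assume:
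\begin{enumerate}
\item for each $\sigma$ there is a degree in which every weight in the convex hull of $\gamma(\bar\sigma)$ is $2c$-separated;
\item there is a positive function $\mathsf v$ on cells, equal to $1$ on vertices, with $\sum_{\rho\prec\sigma}|W_\sigma-W_\rho|\mathsf v(\rho)\le A\mathsf v(\sigma)$.
\end{enumerate}
Let $m_\beta$ be the Kirchhoff brane for the weights $\beta W_\sigma$. Then, for every $n$-cycle $Z$ and all $\beta\ge1$,
\[
|m_\beta(Z)-\Jtop(\gamma;Z)|\le Ce^{-c\beta}\,\mathsf v(Z),
\]
where $C$ depends only on $X,a,A$ and $c$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:trees}, $m_\beta$ converges to a brane $m_\infty$. Fix $\sigma$, and let $j$ and $T$ be as in \S\ref{ss:top}. The same lemma shows that $m_\infty$ sends the $j$-faces of $\sigma$ into the span of $T$. If $\rho$ is a $(j+1)$-face, then $m_\infty(\partial\rho)$ lies both in this span and in $N_j$, so it vanishes. By the recursion defining $m_\beta$, it follows that $m_\infty$ vanishes on all faces of $\sigma$ of dimension greater than $j$. Thus $m_\infty(\sigma)\in\mathcal T(\sigma)$, and $m_\infty(Z)=\Jtop(\gamma;Z)$.

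Write $P_\sigma=P_{\beta W_\sigma}$. Let $\chi_k(\sigma)$ be the supremum of the norm of $dP$ in degree $k$ over the convex hull of $\beta\gamma(\bar\sigma)$. It increases with $\sigma$, and in degree $k$
\begin{equation}\label{eq:osc}
\|P_\sigma-P_\rho\|\le\beta\chi_k(\sigma)|W_\sigma-W_\rho|\qquad(\rho\prec\sigma).
\end{equation}
By \eqref{eq:rec}, hypothesis (2) and induction, every $k$-cell satisfies
\[
|m_\beta(\sigma)|\le C\beta^k\,\mathsf v(\sigma)\,\chi_0(\sigma)\cdots\chi_{k-1}(\sigma).
\]

The derivative $f=dm_\beta/d\beta$ is a chain map sending vertices into $N_0$. Differentiating $P_\sigma m_\beta(\sigma)=0$ gives
\[
|P_\sigma f(\sigma)|\le\epsilon(\sigma):=C\beta^k\,\mathsf v(\sigma)\,\chi_0(\sigma)\cdots\chi_k(\sigma).
\]
By \eqref{eq:osc}, this $\epsilon$ satisfies the second hypothesis of Lemma \ref{lem:comp} with the constant $A$.

For an $n$-cell, every degree occurs in the product. By hypothesis (1) and Lemma \ref{lem:trees}, one factor is at most $Ce^{-2c\beta}$ and the others are bounded. Lemma \ref{lem:comp} gives $|f(Z)|\le C\beta^ne^{-2c\beta}\mathsf v(Z)$. Now integrate from $\beta$ to $\infty$.
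\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
By compactness there is $c>0$ with the following property. For each $y\in\Sigma$ there is a degree in which all weights within distance $c$ of $\gamma(y)$ are $2c$-separated.

(1). With the constant clock every simplex is critical, so $\E[\phi\mid\Pi]=m_\beta$. This brane is bounded on each simplex, uniformly in $\beta$, by Lemma \ref{lem:trees}. By \eqref{eq:bad}, the configurations that are not dense contribute $O(e^{-c\tau^n})$ to the error.

Suppose $\Pi$ is dense, with $r_0$ small. Extend $\gamma|_\Pi$ affinely to a protocol $\gamma_K$ on $|K|$. It satisfies the hypotheses of Proposition \ref{prop:quant}, with $\mathsf v(\sigma)=\ell_\sigma^{\dim\sigma}$ in positive dimensions. The protocol $\gamma_K\psi$ is uniformly close to $\gamma$, so the straight line homotopy between them is good. Hence $\Jtop(\gamma_K;Z)=\Jtop(\gamma)$. Finally, $\E\,\mathsf v(Z)\le C$ by \eqref{eq:vor1}. This proves (1).

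(2). Use the product complex $K$ and the sizes $\mathsf v$ of \S\ref{sec:pump}. For $h$ small and $\tau$ large, Proposition \ref{prop:quant} applies to $\gamma$ on $K$ and gives
\[
|m_\beta[\Sigma]-\Jtop(\gamma)|\le Ce^{-c\beta}h^{n-1}\#L .
\]
Now fix $\beta$, and form $\bar m$ for the protocol $\beta\gamma$. By \eqref{eq:size}, Lemma \ref{lem:comp} applies to $\bar m-m_\beta$ with $\epsilon=C_\beta\mathsf v/\tau$. So $Q_{L,\tau}(\beta\gamma)-m_\beta[\Sigma]\to0$ as $\tau\to\infty$. This proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} T.~Arak and D.~Surgailis, \emph{Markov fields with polygonal realizations}, Probab. Theory Related Fields \textbf{80} (1989), 543--579.

\bibitem{BM} A.~Baddeley and J.~M{\o}ller, \emph{Nearest-neighbour Markov point processes and random sets}, Internat. Statist. Rev. \textbf{57} (1989), 89--121.

\bibitem{BDTZ} T.~Bonis, L.~Decreusefond, V.~C.~Tran and Z.~I.~Zhang, \emph{Random walks on simplicial complexes}, arXiv:2404.08803.

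\bibitem{CCE} P.~Calka, A.~Chapron and N.~Enriquez, \emph{Mean asymptotics for a Poisson--Voronoi cell on a Riemannian manifold}, arXiv:1807.09043.

\bibitem{CCKk} M.~J.~Catanzaro, V.~Y.~Chernyak and J.~R.~Klein, \emph{Kirchhoff's theorems in higher dimensions and Reidemeister torsion}, Homology Homotopy Appl. \textbf{17} (2015), 165--189.

\bibitem{CCKb} M.~J.~Catanzaro, V.~Y.~Chernyak and J.~R.~Klein, \emph{A higher Boltzmann distribution}, J. Appl. Comput. Topol. \textbf{1} (2017), 215--240.

\bibitem{CCKfl} M.~J.~Catanzaro, V.~Y.~Chernyak and J.~R.~Klein, \emph{On fluctuations of cycles in a finite CW complex}, arXiv:1710.07995.

\bibitem{CCK} M.~J.~Catanzaro, V.~Y.~Chernyak and J.~R.~Klein, \emph{Hypercurrents}, arXiv preprint, October 2020.

\bibitem{CKS} V.~Y.~Chernyak, J.~R.~Klein and N.~A.~Sinitsyn, \emph{Algebraic topology and the quantization of fluctuating currents}, Adv. Math. \textbf{244} (2013), 791--822.

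\bibitem{DS} P.~G.~Doyle and J.~L.~Snell, \emph{Random walks and electric networks}, Mathematical Association of America, 1984.

\bibitem{F} R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math. \textbf{134} (1998), 90--145.

\bibitem{KS} A.~Kapustin and L.~Spodyneiko, \emph{Higher-dimensional generalizations of the Thouless charge pump}, arXiv:2003.09519.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2018.

\bibitem{MM} R.~Mazzeo and R.~Melrose, \emph{The adiabatic limit, Hodge cohomology and Leray's spectral sequence for a fibration}, J. Differential Geom. \textbf{31} (1990), 185--213.

\bibitem{R} R.~Rosenthal, \emph{Simplicial branching random walks and their applications}, arXiv:1412.5406.

\end{thebibliography}

\end{document}
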